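\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\osM}{\overline{\mathcal{M}}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
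\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\divi}{div}

\title[Projectivity of the moduli space of stable surfaces]{A short proof of the projectivity of the moduli space of stable surfaces in characteristic $p>5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Patakfalvi's theorem that proper subspaces of the moduli space of stable surfaces in characteristic $p>5$ are projective, and of its conditional extension to $\bZ[1/30]$. We show that the relative canonical divisor of a family of stable surfaces is nef, and that this alone yields an ample line bundle on the moduli space. Both steps work in every positive characteristic. They use neither the minimal model program for threefolds nor the classification of surface singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results}

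Over $\bZ[1/30]$, stable surfaces of volume $v$ form a separated algebraic stack $\osM_{2,v}$ of finite type with finite diagonal \cite[Cor.~10.2]{BMP}. Hence this stack and its base changes have coarse moduli spaces, which are separated algebraic spaces of finite type \cite{KM,Con}. This existence statement is the premise of the following two theorems of Patakfalvi \cite[Thms.~1.1 and 1.2]{Pat17}, and we do not reprove it. Our purpose is to give a simpler proof of projectivity.

\begin{theorem}\label{thm:proper}
Let $k$ be an algebraically closed field of characteristic $p>5$, and let $v>0$ be rational. Any closed subspace of the coarse moduli space of $\osM_{2,v}\otimes k$ that is proper over $k$ is a projective scheme.
\end{theorem}

\begin{theorem}\label{thm:proj}
Let $S$ be either $\Spec \bZ[1/30]$ or $\Spec k$, with $k$ as above. If $\osM_{2,v}\times S$ satisfies the condition (L) of Definition~\ref{def:L}, then its coarse moduli space is projective over $S$.
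\end{theorem}

Over $\bZ[1/30]$, \cite{Pat17} also assumes a form of inversion of adjunction. It serves to construct the stack, and \cite{BMP} has made it unnecessary.

Both theorems are deduced in Section~\ref{sec:proj} from the next one, which has no restriction on $p$. The line bundle $\Theta$ in it is a product of powers of four determinants of pluricanonical direct images (Notation~\ref{not:theta}).

\begin{theorem}\label{thm:big}
Let $f:X\to T$ be a family of stable surfaces over a normal projective variety over an algebraically closed field of characteristic $p>0$. Then $\Theta$ is nef. If $f$ has maximal variation, then $\Theta$ is also big.
\end{theorem}

The assumption that the fibers are semi-log canonical enters only through the following statement. For $p>5$ it is the boundary-free case of \cite[Thm.~5.1]{Pat17}, whose proof uses the minimal model program for threefolds.

\begin{theorem}\label{thm:nef}
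Let $f:X\to T$ be a family of stable surfaces over a proper scheme over an algebraically closed field of characteristic $p>0$. Then $K_{X/T}$ is nef.
\end{theorem}

The polarization in \cite{Pat17} is different from ours. There it is shown that $f_*\sO_X(rK_{X/T})$ is nef for divisible $r$, and its determinant is used. We avoid these two auxiliary results \cite[Thms.~1.3 and 1.4]{Pat17}, and we do not recover them.

\subsection{Historical overview}

Koll\'ar's ampleness lemma \cite[3.9]{Kol90} reduces the projectivity of a proper moduli space to the nefness of certain direct images. In characteristic $0$ this method was completed by Fujino \cite{Fujino} for stable varieties, and by Kov\'acs and Patakfalvi \cite{KP} for pairs. In characteristic $p$, nefness of the direct images was proved by Patakfalvi \cite{Pat14} for $F$-pure fibers and index prime to $p$. Ejiri \cite{Eji} extended this by an argument on the geometric generic fiber.

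Stable surfaces need not be $F$-pure, and their index may be divisible by $p$. Most of \cite{Pat17} deals with these two problems. After proving that $K_{X/T}$ is nef, it develops relative non-$F$-pure ideals for arbitrary index, computes them from the classification of semi-log canonical surface singularities, and separates their cosupport into disjoint sections by means of log canonical centers on threefolds. We know of no later proof that avoids these steps. For the properness of $\osM_{2,v}$, which we do not address, see \cite{ABP}.

Several of our ingredients are known, and we prove them in the form needed. Proposition~\ref{prop:frobenius} is a variant of the theorems of \cite{Pat14,Eji}, and its proof follows Ejiri's method. Resolving the generic fiber minimally after a base change is an idea of \cite{Pat17}. The inequality in Proposition~\ref{prop:dual} is of a kind familiar from \cite{Xia,Zha}. Twisting a direct image by a multiple of the CM line bundle to make it nef was used for Fano varieties in \cite{CP,XZ}. What appears to be new is the passage through the dual bundle in Section~\ref{sec:down}, and the proof of Theorem~\ref{thm:nef} without minimal models.

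\subsection{Basic definitions}

\begin{definition}
A \emph{stable surface} is a connected, projective, demi-normal surface $X$ over an algebraically closed field, such that $K_X$ is an ample $\bQ$-Cartier divisor and the normalization of $X$, with the conductor as boundary, is log canonical \cite[5.1, 5.10]{Kol13}.

A \emph{family of stable surfaces} is a flat projective morphism $f:X\to T$ of Noetherian schemes whose geometric fibers are stable surfaces, and for which $\omega_{X/T}^{[r]}$ is a line bundle for some $r>0$. This line bundle commutes with base change. The stack $\osM_{2,v}$ parametrizes the families with $K_{X_t}^2=v$ for which all reflexive powers of $\omega_{X/T}$ commute with base change.

A family over a variety $T$ has \emph{maximal variation} if there is a dense open $U\subseteq T$ such that each isomorphism class occurs over only finitely many closed points of $U$.
\end{definition}

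\begin{definition}\label{def:L}
The stack $\osM_{2,v}\times S$ satisfies (L) if, for every normal, affine, one-dimensional $T$ of finite type over $S$ and every closed point $t\in T$, each $S$-morphism $T\setminus\{t\}\to\osM_{2,v}\times S$ extends to $T$.
\end{definition}

\begin{notation}\label{not:theta}
Given a family $f:X\to T$, fix $r>0$ such that $L:=\omega_{X/T}^{[r]}$ is an $f$-very ample line bundle and $H^i(X_t,L^m)=0$ for all $i,m>0$ and $t\in T$. Every sufficiently divisible $r$ will do. For $m\geq1$, the sheaf $E_m:=f_*L^m$ is then a vector bundle that commutes with base change. Set
\[
\lambda:=\det E_4\otimes(\det E_3)^{-3}\otimes(\det E_2)^{3}\otimes(\det E_1)^{-1},
\qquad
\Theta:=\det(E_1^*\otimes\lambda).
\]
\end{notation}

\subsection{Outline of the proof and organization of the article}

To prove Theorem~\ref{thm:nef} we work over a curve. The geometric generic fiber has a resolution whose crepant boundary is effective and $F$-pure (Section~\ref{sec:frob}). We extend this resolution in an arbitrary way to a normal threefold and add a small ample divisor to the boundary. A Frobenius trace argument on the generic fiber gives a nef direct image. The special fibers of the threefold contribute only exceptional divisors, and these disappear as the perturbation tends to zero (Section~\ref{sec:up}).

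Next one would like to bound the slopes of $E_1$ from below. This is the hard step of \cite{Pat17}. We bound them from above instead, which takes one intersection number once $L$ is nef. The bound says that $E_1^*\otimes\lambda$ is nef. But a vector bundle of rank $w$ is, up to a twist, the $(w-1)$-st exterior power of its dual. So an explicit twist of $E_1$ is nef as well (Section~\ref{sec:down}). The ampleness lemma applies to this twist (Section~\ref{sec:ample}), and the Nakai--Moishezon criterion finishes the proof (Section~\ref{sec:proj}).

\section{Notation and auxiliary lemmas}

From now on $k$ is an algebraically closed field of arbitrary characteristic $p>0$. Varieties are integral, $F$ is the absolute Frobenius, and $q=p^e$. For a vector bundle $E$ we write $\Gamma^nE:=(\Sym^nE^*)^*$.

\subsection{Slopes}

For a nonzero vector bundle $E$ on a smooth projective curve $C$, put
\[
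\mu(E):=\inf\frac{\deg Q}{\deg\nu},
\]
where $\nu:C'\to C$ runs over finite maps from smooth projective curves and $Q$ over quotient line bundles of $\nu^*E$. Thus $E$ is nef if and only if $\mu(E)\geq0$. Directly from the definition,
\begin{itemize}
\item $\mu(F^*E)=p\,\mu(E)$, and $\mu(E\otimes N)=\mu(E)+\deg N$ for a line bundle $N$;
\item $\mu(E')\geq\mu(E)$ if there is a generically surjective map $E\to E'$.
\end{itemize}
Since some twist of $E$ is globally generated, $\mu(E)$ is finite.

\begin{lemma}[\cite{Bar}]\label{lem:slopes}
We have $\mu(E\otimes E')\geq\mu(E)+\mu(E')$ and $\mu(\Gamma^nE)\geq n\mu(E)$. In particular, on any projective variety, exterior powers and $\Gamma^n$ of nef vector bundles are nef.
\end{lemma}

\begin{proof}
If $\mu(E)\geq2g(C)$, then $H^1(E(-c))=\Hom(E,\omega_C(c))^*=0$ for all $c\in C$, so $E$ is globally generated. Hence, for any $E$ and $e$, the bundle $F^{e*}E$ becomes globally generated after a twist of degree at most $-q\mu(E)+2g(C)+1$. Tensor products and $\Gamma^n$ commute with pullback and preserve global generation. Therefore
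\[
q\mu(E\otimes E')\geq q\mu(E)+q\mu(E')-O(1),\qquad q\mu(\Gamma^nE)\geq nq\mu(E)-O(1).
\]
Divide by $q$ and let $e\to\infty$.
\end{proof}

\subsection{Descent to the coarse space}

Let $\sM$ be an algebraic stack of finite type over a Noetherian scheme, with finite diagonal, and let $\pi:\sM\to M$ be its coarse moduli space. We use the following parts of the Keel--Mori theorem and its construction \cite{KM,Con}. The map $\pi$ is proper and quasi-finite, $\pi_*\sO_{\sM}=\sO_M$, and $\pi$ commutes with flat base change. Moreover, \'etale locally on $M$, there is a finite locally free surjection onto $\sM$ from an affine scheme.

\begin{lemma}[\cite{Ryd}]\label{lem:descent}
Every line bundle $N$ on $\sM$ has a positive power that is pulled back from $M$.
\end{lemma}

\begin{proof}
The bundle $N^n$ is a pullback if and only if $\pi_*N^n$ is invertible and $\pi^*\pi_*N^n\to N^n$ is an isomorphism. As $M$ is quasi-compact, we may therefore work \'etale locally near a point $x\in M$. Let $\rho:U\to\sM$ be finite and locally free of degree $n>0$, with $U$ affine. Since $U\to M$ is finite, $\rho^*N$ becomes trivial after shrinking $M$ around $x$. Then $N\otimes\rho_*\sO_U\cong\rho_*\sO_U$, and taking determinants gives $N^n\cong\sO_{\sM}$.
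\end{proof}

\section{Frobenius traces on surfaces}\label{sec:frob}

In this section we work over an algebraically closed field of characteristic $p$.

\begin{definition}
A $\bQ$-divisor $\Delta$ on a smooth surface is \emph{mild} if its coefficients lie in $[0,1]$, and $\mult_y\Delta<1$ at every point $y$ where $\Supp\Delta$ does not have simple normal crossings (snc).
\end{definition}

The next lemma is a version of the log minimal resolution of \cite[Thm.~2.25]{Kol13}.

\begin{lemma}\label{lem:mild}
Let $(S,D)$ be a projective log canonical surface pair with $D\geq0$. There is a resolution $\rho:Y\to S$ such that the divisor $\Delta$ defined by $K_Y+\Delta=\rho^*(K_S+D)$ is mild.
\end{lemma}

\begin{proof}
On any resolution the coefficients of $\Delta$ are at most $1$. Start with the minimal resolution. There $K_Y$ is $\rho$-nef, so $\Delta\geq0$ by the negativity lemma. If $\Supp\Delta$ is not snc at a point $y$ with $\mult_y\Delta\geq1$, blow up $y$. The new curve has coefficient $\mult_y\Delta-1\geq0$, so $\Delta$ stays effective. Repeat this as long as possible.

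Each center is a non-snc point of the total transform of the initial curve $\Supp\Delta$. So a fixed embedded resolution of that curve dominates all the surfaces obtained, and the process stops.
\end{proof}

For a Cartier divisor $M$ on a smooth surface $Y$, the trace $F^e_*\omega_Y\to\omega_Y$ induces a map $F^e_*\sO_Y(K_Y+q(M-K_Y))\to\sO_Y(M)$. The proof of the next lemma is the standard one, cf.\ \cite{Fed,Sch} and \cite[\S3]{Eji}.

\begin{lemma}\label{lem:trace}
Let $\Delta$ be a mild divisor and $P$ an ample $\bQ$-divisor on a smooth projective surface $Y$. For every sufficiently divisible $m$, there are infinitely many $q$ for which the trace
\[
H^0\bigl(Y,\,K_Y+q(mP-K_Y)-\lceil(q-1)\Delta\rceil\bigr)\longrightarrow H^0(Y,mP)
\]
is surjective.
\end{lemma}

\begin{proof}
Put $B:=\lceil(q-1)\Delta\rceil$. We first show that for $q\gg0$ the trace
\[
\tau:F^e_*\sO_Y((1-q)K_Y-B)\to\sO_Y
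\]
is surjective. In local coordinates $x,y$, the trace sends $x^{q-1}y^{q-1}$ to $1$, and the other monomials $x^iy^j$ with $i,j<q$ to $0$. So $\tau$ is surjective at a point if the local equation of $B$ is not in $(x^q,y^q)$. At an snc point this equation is $x^ay^b$ with $a,b\leq q-1$. At each of the finitely many other points,
\[
\mult B\leq(q-1)\mult\Delta+\mult(\Supp\Delta)<q\qquad\text{for }q\gg0.
\]

Fix such a $q$, and let $\sK:=\ker\tau$. Fujita's vanishing theorem \cite{Fujita} gives $H^1(Y,\sK(mP+N))=0$ for all nef Cartier divisors $N$, once $m$ is sufficiently divisible. We may also assume that $N_0:=(q-1)(mP-K_Y)-B$ is nef. For $i\geq0$ set
\[
M_i:=mP+\frac{q^i-1}{q-1}N_0=K_Y+q^i(mP-K_Y)-\frac{q^i-1}{q-1}B .
\]
Twisting $\tau$ by $M_i$ gives an exact sequence
\[
0\to\sK(M_i)\to F^e_*\sO_Y(M_{i+1})\to\sO_Y(M_i)\to0 .
\]
So all the maps $H^0(M_{i+1})\to H^0(M_i)$ are surjective, and so is their composition $H^0(M_i)\to H^0(mP)$. Since $\frac{q^i-1}{q-1}B\geq\lceil(q^i-1)\Delta\rceil$, the assertion holds for each $q^i$.
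\end{proof}

\section{Semi-positivity upstairs}\label{sec:up}

In this section $C$ is a smooth projective curve over $k$, and $\Omega$ is an algebraic closure of $k(C)$. A prime divisor on a variety over $C$ is \emph{horizontal} if it dominates $C$, and \emph{vertical} otherwise. The following proposition assumes nothing about the special fibers or about the index of $\Delta$.

\begin{proposition}\label{prop:frobenius}
Let $g:Y\to C$ be a morphism from a normal projective threefold such that $Y_\Omega$ is a smooth connected surface. Let $\Delta\geq0$ be a $\bQ$-divisor on $Y$ such that $\Delta_\Omega$ is mild and $P:=K_{Y/C}+\Delta$ is ample on $Y_\Omega$. Then $E:=g_*\sO_Y(mP)$ is nef for every sufficiently divisible $m$.
\end{proposition}

\begin{proof}
Write $K:=K_{Y/C}$. Take $m\geq2$ as in Lemma~\ref{lem:trace} for $Y_\Omega$, with $m\Delta$ integral and $mP$ very ample on $Y_\Omega$.

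Let $U\subseteq Y$ be the regular locus. It contains the generic fiber, and its complement has codimension at least two. Let $U'$ be the base change of $U$ along $F^e:C\to C$, and let $\phi:U\to U'$ be the relative Frobenius. Since $U\to C$ is flat and Gorenstein, $\omega_{U'/C}$ is the pullback of $\omega_{U/C}$. Tensor the trace $\phi_*\omega_{U/C}\to\omega_{U'/C}$ with the pullback of $\sO_U(mP-K)$, and push forward to $C$. By reflexivity and flat base change, we get a map
\begin{equation}\label{eq:reltrace}
g_*\sO_Y\bigl(K+q(mP-K)\bigr)\longrightarrow F^{e*}E .
\end{equation}
As $\Omega$ is perfect, the base change of this map to $\Omega$ is identified with the trace map of $Y_\Omega$ on global sections.

Write $q-1=cm+s$ with $0\leq s<m$. Then $0\leq cm\Delta\leq(q-1)\Delta$, and
\[
K+q(mP-K)-cm\Delta=(q-c)mP-sK .
\]
By Lemma~\ref{lem:trace}, for infinitely many $q$ the map \eqref{eq:reltrace} therefore restricts to a generically surjective map
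\begin{equation}\label{eq:gensurj}
g_*\sO_Y\bigl((q-c)mP-sK\bigr)\longrightarrow F^{e*}E .
\end{equation}

Since $mP$ is very ample on the generic fiber, there is an integer $b>0$ with the following property. For all $0\leq s<m$ and $a\geq b$, the bundle $G_s:=g_*\sO_Y(bmP-sK)$ is nonzero, and the multiplication
\[
E^{\otimes(a-b)}\otimes G_s\to g_*\sO_Y(amP-sK)
\]
is generically surjective. Take $q$ large and $a=q-c$, and compose with \eqref{eq:gensurj}. Lemma~\ref{lem:slopes} gives $q\mu(E)\geq(q-c-b)\mu(E)+\mu(G_s)$. Hence
\[
(b+c)\,\mu(E)\geq\min_{0\leq s<m}\mu(G_s).
\]
The right side does not depend on $q$, while $c\to\infty$ with $q$. So $\mu(E)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
After base change to the normalization of a given curve in $X$, we may assume that $T=C$, and we have to show that $K_{X/C}\cdot\Sigma\geq0$ for a section $\Sigma\subseteq X$. Further finite base changes do not affect this question. Note that $X$ is reduced.

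\smallskip
\emph{Step 1: a model.} Choose an irreducible component of $X_\Omega$ containing $\Sigma_\Omega$. Apply Lemma~\ref{lem:mild} to its normalization, with the conductor as boundary. After a finite base change, the resulting smooth surface and its map to $X_\Omega$ are defined over $k(C)$. Embed this surface in the generic fiber of some $X\times\bP^n\to C$, and let $g:Y\to C$ be the normalization of its closure. Then $Y_\Omega$ is the given smooth surface, and there is a birational morphism $\pi:Y\to\oX$ to the normalization of a component of $X$ containing $\Sigma$. Choose a curve $\Sigma'\subseteq Y$ mapping onto $\Sigma$.

Let $N$ be the pullback of $K_{X/C}$ to $\oX$. For compatible choices of canonical divisors, write
\[
K_{Y/C}+\Delta=\pi^*N+V,
\]
with $\Delta$ horizontal and $V$ vertical. Then $\Delta_\Omega$ is the mild divisor of Lemma~\ref{lem:mild}, so $\Delta\geq0$. The fibers of $f$ are geometrically reduced, so $f$ is smooth at their generic points. Thus $\oX\to X$ is a local isomorphism at the generic point of each vertical prime divisor, and hence $\pi_*V=0$.

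\smallskip
\emph{Step 2: perturbation.} Let $A$ be a general member of a very ample linear system on $Y$. Then $A_\Omega$ is smooth and meets $\Supp\Delta_\Omega$ transversally at smooth points. Indeed, by Bertini's theorem this is a nonempty open condition on the linear system over $\Omega$, in which the $k$-points are dense. So $(\Delta+\varepsilon A)_\Omega$ is mild for every rational $0<\varepsilon<1$. Also, $\pi^*N+\varepsilon A$ is ample on $Y_\Omega$. By Proposition~\ref{prop:frobenius},
\[
E:=g_*\sO_Y\bigl(m(\pi^*N+V+\varepsilon A)\bigr)
\]
is nef for every sufficiently divisible $m$, depending on $\varepsilon$.

\smallskip
\emph{Step 3: removing $V$.} Choose a Cartier divisor $H$ on $\oX$ with $\sO_{\oX}(-H)\subseteq\pi_*\sO_Y(-A)$, so that $G:=\pi^*H-A$ is effective. Choose a divisor $R$ on $C$ such that $g^*R$ is at least the vertical part of $G$. Neither choice depends on $\varepsilon$.

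Let the rational function $u$ be a nonzero section of $E$ over an open subset of $C$. Over this subset,
\begin{equation}\label{eq:first}
\divi u+m(\pi^*N+V+\varepsilon A)\geq0 .
\end{equation}
Add $m\varepsilon G$ and push forward by $\pi$. This gives $\divi u+m(N+\varepsilon H)\geq0$ on $\oX$. Pulling back, we get
\begin{equation}\label{eq:second}
\divi u+m(\pi^*N+\varepsilon A+\varepsilon G)\geq0 .
\end{equation}
Now use \eqref{eq:first} along the horizontal prime divisors and \eqref{eq:second} along the vertical ones. It follows that
\[
E\subseteq g_*\sO_Y(mN_\varepsilon),\qquad\text{where}\quad N_\varepsilon:=\pi^*N+\varepsilon(A+g^*R).
\]
For divisible $m$, the divisor $mN_\varepsilon$ is Cartier, and $g^*E\to\sO_Y(mN_\varepsilon)$ is surjective on the generic fiber. So this map is nonzero on the normalization of $\Sigma'$. Since $E$ is nef, $N_\varepsilon\cdot\Sigma'\geq0$. Letting $\varepsilon\to0$ gives $\pi^*N\cdot\Sigma'\geq0$, as required.
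\end{proof}

\section{Semi-positivity downstairs}\label{sec:down}

Let $f:X\to T$ be a family of stable surfaces over a projective variety over $k$. We use Notation~\ref{not:theta}.

\begin{proposition}\label{prop:dual}
For every $m\geq1$, the vector bundle $E_m^*\otimes\lambda^m$ is nef.
\end{proposition}

\begin{proof}
All the bundles involved commute with base change. So we may assume that $T$ is a smooth projective curve, and it suffices to show that $\deg M\leq m\deg\lambda$ for each line subbundle $M\subseteq E_m$.

By Riemann--Roch on $T$, we have $\deg E_j=\chi(X,L^j)-\chi(\sO_T)\rk E_j$. This is a polynomial in $j$ of degree at most three, with cubic term $(L^3)j^3/6$. Its third difference is $\deg\lambda$, so $\deg\lambda=(L^3)$.

The inclusion of $M$ gives a nonzero section of $L^m\otimes f^*M^{-1}$. As $X$ is reduced, this section does not vanish identically on some irreducible component $X'$. By flatness, $X'$ is a threefold dominating $T$. By Theorem~\ref{thm:nef}, $L$ is nef. Intersecting the zero divisor of the section on $X'$ with $L^2$, we obtain
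\[
\deg M\cdot(L^2\cdot X'_t)\leq m\,(L^3\cdot X')\leq m\,(L^3)=m\deg\lambda .
\]
Here $(L^2\cdot X'_t)$ is a positive integer and $\deg\lambda\geq0$, so $\deg M\leq m\deg\lambda$.
\end{proof}

\begin{corollary}\label{cor:twist}
The line bundle $\Theta$ and the vector bundle $E_1\otimes\Theta\otimes\lambda^{-1}$ are nef.
\end{corollary}

\begin{proof}
Let $W:=E_1^*\otimes\lambda$, which is nef, and let $w$ be its rank. The two bundles are $\bigwedge^wW$ and $W^*\otimes\det W\cong\bigwedge^{w-1}W$. Apply Lemma~\ref{lem:slopes}.
\end{proof}

\section{Ampleness}\label{sec:ample}

We need the following case of Koll\'ar's ampleness lemma \cite[3.9]{Kol90}, in the form of \cite[Thm.~5.1]{KP}, which makes no assumption on stabilizers. We include their argument, as it is short in this case.

Let $E$ be a vector bundle of rank $w$ on a variety $T$, and let $\Sym^dE\to Q$ be a surjection onto a vector bundle of rank $u$. Let $\Gr$ be the Grassmannian of $u$-dimensional quotients of $\Sym^dk^w$. For $t\in T(k)$, each basis of the fiber $E_t$ determines a point of $\Gr$. These points form a $\GL_w(k)$-orbit $O_t$.

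\begin{lemma}\label{lem:ampleness}
Assume that $T$ is normal and projective, that $E$ is nef, and that $t\mapsto O_t$ has finite fibers on a dense open subset of $T$. Then $\det Q$ is big.
\end{lemma}

\begin{proof}
Let $\pi:\bP\to T$ be the bundle of lines in $\mathcal{H}om(\sO_T^w,E)=E^{\oplus w}$. The tautological map $\sO_{\bP}^w\to\pi^*E(1)$ induces $\Sym^d\sO_{\bP}^w\to\pi^*Q(d)$. Its $u$-th exterior power gives a linear system of sections of $N:=(\pi^*\det Q)(du)$. On the dense open set where the tautological map is invertible, these sections define a morphism $\varphi$ to $\Gr$, in its Pl\"ucker embedding. This morphism maps the fiber over $t$ onto $O_t$.

Let $Z\subseteq T\times\Gr$ be the closure of the image of $(\pi,\varphi)$. By assumption, $Z\to\Gr$ is generically finite onto its image, so $\sO_{\Gr}(1)$ is big on $Z$. Fix an ample line bundle $H$ on $T$. For some $n>0$, the bundle $\sO_{\Gr}(n)\otimes H^{-1}$ has a nonzero section on $Z$.

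The closure of the graph of $\varphi$ dominates $Z$, and on it $\sO_{\Gr}(1)$ is a subsheaf of the pullback of $N$. As $\bP$ is normal, we obtain a nonzero section of $N^n\otimes\pi^*H^{-1}$ on $\bP$. Pushing it forward to $T$ gives a nonzero map
\[
\Gamma^{ndu}(E^{\oplus w})\longrightarrow(\det Q)^n\otimes H^{-1}.
\]
The source is nef by Lemma~\ref{lem:slopes}. On a suitable blow-up of $T$, the image of this map is a line bundle, which is then nef. On that blow-up, $n\det Q$ is the sum of the pullback of $H$, a nef divisor and an effective divisor. So $\det Q$ is big.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}]
By Corollary~\ref{cor:twist}, $\Theta$ is nef. Assume that $f$ has maximal variation. Choose $d$ such that $\Sym^dE_1\to E_d$ is surjective and every fiber $X_t$, embedded by $L$, is cut out as a scheme by forms of degree $d$. Put
\[
E:=E_1\otimes\Theta\otimes\lambda^{-1},\qquad Q:=E_d\otimes\Theta^d\otimes\lambda^{-d},\qquad u:=\rk Q .
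\]
Then $E$ is nef by Corollary~\ref{cor:twist}, and $Q$ is a quotient of $\Sym^dE$. The kernel of $\Sym^dE_t\to Q_t$ is the space of degree $d$ equations of $X_t$. So $O_t=O_{t'}$ implies $X_t\cong X_{t'}$, and $\det Q$ is big by Lemma~\ref{lem:ampleness}. Finally,
\[
\Theta^{du}\cong\det Q\otimes\det(E_d^*\otimes\lambda^d),
\]
and the last factor is nef by Proposition~\ref{prop:dual}. Hence $\Theta$ is big.
\end{proof}

\section{Projectivity}\label{sec:proj}

We use three general facts about stacks and algebraic spaces.
\begin{enumerate}
\item An algebraic stack of finite type over a Noetherian scheme, with quasi-finite diagonal, admits a finite surjection from a scheme \cite[Thm.~2.7]{EHKV}.
\item A line bundle $N$ on a proper algebraic space over a field is ample if $N^{\dim Z}\cdot Z>0$ for every integral closed subspace $Z$ \cite[Thm.~3.11]{Kol90}.
\item If a line bundle on a proper algebraic space over a Noetherian scheme is ample on the fiber over a point, then it is relatively ample over a neighborhood of that point \cite[Tag 0D3A]{Sta}.
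\end{enumerate}

\begin{proof}[Proofs of Theorems~\ref{thm:proper} and \ref{thm:proj}]
Let $S$ be $\Spec k$, with $p>5$, or $\Spec\bZ[1/30]$. Let $M$ be the coarse moduli space of $\sM:=\osM_{2,v}\times S$. As $\sM$ is of finite type, one value of $r$ in Notation~\ref{not:theta} works for all its families. So $\Theta$ is a line bundle on $\sM$. By Lemma~\ref{lem:descent}, a positive power of it is the pullback of a line bundle $\Theta_M$ on $M$. By (1), there is a finite surjection $W\to\sM$ from a scheme. The composition $W\to M$ is finite and surjective.

\emph{We claim that $\Theta_M$ is ample on every closed subspace $M'\subseteq M$ that is proper over $S$.} By (3), it suffices to prove this on the geometric fibers over the closed points of $S$, which have positive characteristic. Let $Z$ be an integral closed subspace of such a fiber. Take a component of $W\times_MZ$ dominating $Z$, apply Chow's lemma, and normalize. This gives a generically finite surjection $T\to Z$ from a normal projective variety, together with a lift $T\to\sM$.

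The corresponding family has maximal variation, because points with isomorphic fibers have the same image in $Z$. By Theorem~\ref{thm:big}, the pullback of $\Theta_M$ to $T$ is nef and big. Hence $\Theta_M^{\dim Z}\cdot Z>0$, and the claim follows from (2). This proves Theorem~\ref{thm:proper}.

For Theorem~\ref{thm:proj} it remains to check that (L) makes $M$ proper, and for this it suffices that $W$ is proper. Suppose it is not, and let $\overline W\supsetneq W$ be a compactification over $S$ in which $W$ is dense. Normalizing and shrinking a curve through a boundary point, we find $t\in T$ as in Definition~\ref{def:L} and a map $T\to\overline W$ that sends $T\setminus\{t\}$ into $W$ and $t$ outside $W$.

By (L), the induced map $T\setminus\{t\}\to\sM$ extends to $T$. The scheme $T\times_{\sM}W$ is finite over $T$ and has a section over $T\setminus\{t\}$. This section extends to $T$, as $T$ is normal. So $T\setminus\{t\}\to W$ extends to a map $T\to W$, which contradicts the separatedness of $\overline W$.
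\end{proof}

\end{document}
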